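\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\on}{\operatorname}
\newcommand{\SL}{\on{SL}}
\newcommand{\GL}{\on{GL}}
\newcommand{\PSL}{\on{PSL}}
\newcommand{\wt}{\widetilde}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{\mathrm{flex}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\gen}{\mathrm{gen}}

\begin{document}

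\title{On the symplectic leaves of the Adler--Gelfand--Dikii bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Morita equivalence of Alekseev and Meinrenken relates Hill operators to an explicit open subset of $\wt\SL(2,\R)$. It is known to extend to operators of order $n$, with that subset replaced by a space $Y_n$ of homotopy classes of quasi-periodic curves. We determine $Y_n$ for all $n\ge 3$. It consists of a full copy of $\wt\SL(n,\R)$, together with one further orbit for each Jordan form satisfying a parity condition. This classifies the symplectic leaves of the Adler--Gelfand--Dikii bracket for every order and every monodromy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\RR_n$ be the affine space of operators $L=\p^n+a_{n-2}\p^{n-2}+\dots+a_0$ with smooth, real, $1$-periodic coefficients. It carries the Adler--Gelfand--Dikii Poisson structure, also known as the classical $W_n$-algebra. For $n=2$ it is the dual of the Virasoro algebra at level $1$.

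Put $G=\PSL(n,\R)$ and $\wt G=\wt\SL(n,\R)$. A fundamental system of solutions with Wronskian $1$ is a curve $\gamma\colon\R\to\R^n$ with $\gamma(t+1)=h\gamma(t)$, for a \emph{monodromy} $h\in\SL(n,\R)$. These curves, taken up to sign if $n$ is even, are the \emph{developing maps}. They form a principal $G$-bundle $\D_n\to\RR_n$. Let $Y_n$ be the quotient of $\D_n$ by homotopies with fixed monodromy. The lifted monodromy is a $G$-equivariant local diffeomorphism $q\colon Y_n\to\wt G$. By a theorem of Ovsienko and Khesin \cite{OK}, the symplectic leaves of $\RR_n$ correspond bijectively to the $G$-orbits in $Y_n$.

For $n=2$, the map $q$ identifies $Y_2$ with an explicit open subset $\wt\SL(2,\R)_+$. Alekseev and Meinrenken \cite{AM} proved that the correspondence of orbits comes from a Morita equivalence of quasi-symplectic groupoids, in the sense of Xu \cite{Xu}. Khazaeipoul \cite[Theorem 1.1]{Kh} extended this equivalence to all $n$ (see also \cite{KM}):
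\begin{equation}\label{eq:morita}
\xymatrix{(\G_1,\omega_1)\ar@<2pt>[d]\ar@<-2pt>[d] & (\D_n,\varpi_\D)\ar[dl]\ar[dr] & (G\ltimes Y_n,\omega_2)\ar@<2pt>[d]\ar@<-2pt>[d]\\ \RR_n && Y_n}
\end{equation}
Here $\G_1=(\D_n\times_{Y_n}\D_n)/G$ is a symplectic groupoid integrating $\RR_n$, and $\omega_2$ is pulled back from the groupoid $G\ltimes\wt G$ integrating the Cartan--Dirac structure.

In this generality, $Y_n$ is given only by its definition. The underlying homotopy problem was treated for $n=3$ by Khesin and B.~Shapiro \cite{KS1,KS2}, and for closed curves by Little \cite{Li} and by B.~and M.~Shapiro \cite{SS,Sh}. Arcs with fixed end frames were studied in \cite{Sh,An,GS1,GS3}. To our knowledge, the case of general monodromy has remained open for all $n\ge4$.

We solve this problem. Call a curve $\gamma$ \emph{convex} if no hyperplane through $0$ meets it $n$ times, counted with multiplicity, on an open interval of length $1$. Call a homotopy class \emph{rigid} if all its curves are convex, and \emph{flexible} otherwise. Thus $Y_n=Y_n^\fl\sqcup Y_n^\rig$, and accordingly $\RR_n=\RR_n^\fl\sqcup\RR_n^\rig$.

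\begin{definition}\label{def:adm}
Let $h\in\GL(V)$, with $V$ a real vector space. For an eigenvalue $\mu$, let $\ell_1\ge\ell_2\ge\cdots$ be the sizes of its Jordan blocks, continued by zeros. We call $h$ \emph{admissible} if, for every real eigenvalue $\mu$, we have modulo $2$
\[
\ell_2\equiv\ell_3,\ \ \ell_4\equiv\ell_5,\ \dots\quad\text{if }\mu>0,\qquad
\ell_1\equiv\ell_2,\ \ \ell_3\equiv\ell_4,\ \dots\quad\text{if }\mu<0.
\]
The \emph{layers} of $\mu$ are the nonzero quotients $(h-\mu)^{i-1}V/(h-\mu)^iV$, complexified if $\mu\notin\R$. For real $\mu$, a layer of dimension $m$ is \emph{good} if $(-1)^{m-1}\mu>0$, and \emph{bad} otherwise. We write $Z(h)$ for the centralizer of $h$ in $\GL(V)$, and $Z(h)^+$ for the subgroup preserving the orientation of every good layer.
\end{definition}

\begin{theorem}\label{th:main}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] The subset $Y_n^\fl$ is open, and $q$ maps it diffeomorphically onto all of $\wt\SL(n,\R)$. Thus \eqref{eq:morita} restricts to a Morita equivalence of quasi-symplectic groupoids between $\G_1|_{\RR_n^\fl}$ and $\PSL(n,\R)\ltimes\wt\SL(n,\R)$.
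\item[(b)] The subset $Y_n^\rig$ consists of exactly one $G$-orbit for each admissible Jordan form of determinant $1$. The stabilizer of a rigid class with monodromy $h$ is the image of $Z(h)^+\cap\SL(n,\R)$ in $G$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:count}
Let $n\ge3$ and $h\in\SL(n,\R)$. Let $\sigma\in\{0,1,2\}$ be the number of signs occurring among those real eigenvalues of $h$ that have a Jordan block of odd size. The number of symplectic leaves of $\RR_n$ whose monodromy has the Jordan form of $h$ is $2^{2-\sigma}+1$ if $h$ is admissible, and $2^{2-\sigma}$ otherwise.
\end{corollary}

We also decide to which leaf a given operator belongs: Theorem \ref{th:factor} shows that the rigid operators are exactly the products of two kinds of elementary ones.

Part (a) follows from the theorem of M.~Shapiro and Anisov on arcs. The main work is part (b). We construct rigid classes by composing operators, and we show that there are no others by applying the heat flow $\p_s\gamma=\gamma''$. This flow preserves the monodromy, and it cannot leave a rigid class. The use of the heat equation to control zeros goes back to Sturm \cite{St}.

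Section \ref{sec:dev} collects facts on nondegenerate curves, and Section \ref{sec:flex} treats the flexible classes. Rigid classes are constructed in Section \ref{sec:rigid} and classified in Section \ref{sec:heat}. Section \ref{sec:mor} returns to \eqref{eq:morita} and gives examples. We consider only $G=\PSL(n,\R)$; the self-adjoint and skew-adjoint variants of \eqref{eq:morita} in \cite{Kh} are not treated.

\section{The space of developing maps}\label{sec:dev}

\subsection{Nondegenerate curves}
Let $V$ be a real vector space of dimension $n\ge1$ with a volume element, and let $h\in\GL(V)$. Let $E_h$ be the Fr\'echet space of smooth curves $\gamma\colon\R\to V$ with $\gamma(t+1)=h\gamma(t)$. Put
\[\Phi=(\gamma,\gamma',\dots,\gamma^{(n-1)}),\qquad W(\gamma)=\det\Phi,\]
and let $N_h\subseteq E_h$ be the open subset of \emph{nondegenerate} curves, for which $W$ has no zeros. The connected components of $N_h$ are open, and are invariant under translations of $t$.

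The \emph{coordinates} $\xi\circ\gamma$, $\xi\in V^*$, of a curve $\gamma\in N_h$ are the solutions of a unique monic periodic operator $L_\gamma$ of order $n$. The Wronskian of linearly independent coordinates has isolated zeros, since at any point their span has a basis with distinct, finite orders of vanishing.

The first $k$ columns of $\Phi(t)$ span an oriented subspace $F_k(t)$. These subspaces form the \emph{oriented flag} $F(t)=\Phi(t)B_+$, where $B_+$ is the group of upper triangular matrices with positive diagonal.

\subsection{Disconjugacy}
A nondegenerate curve is \emph{disconjugate} on an interval $I$ if every nonzero coordinate has fewer than $n$ zeros in $I$, counted with multiplicity. A complete flag $K$ in $V$ is \emph{transversal} to $\gamma$ on $I$ if $F_k(t)\cap K_{n-k}=0$ for all $k$ and all $t\in I$. Equivalently, the projection of $\gamma$ to each $V/K_j$ is nondegenerate on $I$. For $0\le k\le n$, put
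\[\Delta_k(t_0,t_1)=\det\big(\gamma(t_0),\dots,\gamma^{(k-1)}(t_0),\gamma(t_1),\dots,\gamma^{(n-k-1)}(t_1)\big).\]
We use two classical facts; see \cite{Po} and \cite[Chapter 3]{Co}.
\begin{itemize}
\item[(D1)] A curve is disconjugate on a compact interval if and only if it has a transversal flag there. In particular, this property is stable under uniformly small changes of $F(t)$.
\item[(D2)] A curve with $W>0$ is disconjugate on $[t_0,t_1]$ if and only if $\Delta_k(t_0,t)>0$ for all $k$ and all $t\in(t_0,t_1]$. It is disconjugate on $(t_0,t_1)$ if and only if the same holds for all $t\in(t_0,t_1)$.
\end{itemize}

The following lemma is a version of the continuity of the set of non-transversality times, \cite[Theorem 1]{GS2}. We include a short proof.

\begin{lemma}\label{lem:compact}
Let $\gamma_j\to\gamma$ be nondegenerate curves converging smoothly on an interval $I$. Let $K^j\to K$ be flags, with $K^j$ transversal to $\gamma_j$ on $I$. Then $K$ is transversal to $\gamma$ on the interior of $I$. Consequently, among nondegenerate curves, disconjugacy on an open interval is a closed condition.
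\end{lemma}

\begin{proof}
After applying linear maps tending to the identity, we may assume $K^j=K$. In a suitable basis, transversality means $\Phi_j=U_jR_j$, with $U_j$ lower unipotent and $R_j$ upper triangular. The matrix $\Phi_j^{-1}\Phi_j'$ has ones on the subdiagonal and zeros below it. Hence the only nonzero entries of $U_j^{-1}U_j'$ are on the subdiagonal, and these entries vanish nowhere. Passing to a subsequence and changing signs of basis vectors, we may assume that they are positive.

Given an interior point $t$, choose $t_0<t<t_1$ in $I$ at which $K$ is transversal to $\gamma$. This is possible because the relevant Wronskians have isolated zeros. The entries of $U_j(t_0)^{-1}U_j(\cdot)$ are nonnegative and nondecreasing on $[t_0,t_1]$, and both $U_j(t_0)$ and $U_j(t_1)$ converge. So a subsequence of $U_j(t)$ converges, and $\Phi(t)$ has a Gauss decomposition. The last assertion follows from (D1) and the compactness of the flag manifold.
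\end{proof}

As in the introduction, $\gamma\in N_h$ is \emph{convex} if it is disconjugate on every interval $(t,t+1)$. A component of $N_h$ is \emph{rigid} if it consists of convex curves, and \emph{flexible} otherwise. We apply the same words to the curves $\gamma$ in the component and to their operators $L_\gamma$. Part (b) of Theorem \ref{th:main} will follow from the next result, which holds for all $n\ge1$.

\begin{theorem}\label{th:rigid}
The space $N_h$ has a rigid component if and only if $h$ is admissible. In that case $Z(h)$ acts transitively on the set of rigid components, with stabilizer $Z(h)^+$.
\end{theorem}

\subsection{Local sections and smoothing}
Fix a smooth function $\chi$ with $\chi=0$ for $t\le\frac13$ and $\chi=1$ for $t\ge\frac23$. For $\gamma\in N_h$ and $h'$ close to $h$, the formula
\begin{equation}\label{eq:section}
\gamma^{h'}(t)=\exp\big(\chi(t)\log(h'h^{-1})\big)\gamma(t),\qquad 0\le t\le 1,
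\end{equation}
defines a curve in $N_{h'}$ close to $\gamma$. Normalized to have Wronskian $1$, these curves give the local inverses of $q$, and hence the charts of $Y_n$.

\begin{lemma}\label{lem:smooth}
Let $\gamma_\tau\colon[0,1]\to V$, $0\le\tau\le1$, be a continuous family of smooth nondegenerate arcs with $F_\tau(1)=hF_\tau(0)$. For small $\eps>0$ there is a path $\gamma^\eps_\tau$ in $N_h$ with the following properties.
\begin{enumerate}
\item[(a)] The oriented flags of $\gamma_\tau^\eps$ equal those of $\gamma_\tau$ at $t=0$, and converge to them uniformly on $[0,1]$ as $\eps\to0$. On compact subsets of $(0,1)$, the curve $\gamma_\tau^\eps$ converges smoothly to $\gamma_\tau$ times a positive function.
\item[(b)] If $\gamma_\tau$ is the restriction of an element of $N_h$, then $\gamma^\eps_\tau$ lies in the component of that element.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $\tau$; all estimates are uniform in it. Put $R=\Phi(1)^{-1}h\Phi(0)\in B_+$ and $\Gamma(t)=\Phi(t)\big((1-t)\mathbf 1+tR\big)$, so that $\Gamma(1)=h\Gamma(0)$. Then $A=\Gamma^{-1}\Gamma'$ takes values in the convex set $H$ of matrices with positive subdiagonal and zeros below it. Conversely, a smooth path of bases with logarithmic derivative in $H$ has a nondegenerate first column, and represents the oriented flags of that column.

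Fix $A_*\in H$. Let $0\le\beta\le1$ be a periodic cutoff function, equal to $1$ near $\Z$ and supported within distance $\eps$ of $\Z$. Then $(1-\beta)A+\beta A_*$ extends to a smooth periodic function. Integrate it with initial value $\Gamma(0)$. The first column of the solution is nondegenerate and quasi-periodic, and its monodromy tends to $h$ as $\eps\to0$. Correct the monodromy to $h$ by \eqref{eq:section}. The correction preserves nondegeneracy for small $\eps$, since the curves converge smoothly on $[\frac13,\frac23]$. This proves (a). In case (b), $A$ is already smooth and periodic, and replacing $\beta$ by $u\beta$, $0\le u\le1$, gives the required path.
\end{proof}

\section{Flexible components}\label{sec:flex}

Let $V=\R^n$ with $n\ge3$, and $h\in\SL(n,\R)$. The positively oriented flags form the manifold $\on{SO}(n)$, and $\wt G$ acts on its double cover $\on{Spin}(n)$. For $\gamma\in N_h$ with $W>0$, lift $F$ to a path $\wt F$ in $\on{Spin}(n)$. The \emph{lifted monodromy} is the lift $\wt h$ of $h$ with $\wt F(1)=\wt h\wt F(0)$. It is constant on components.

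We need the following theorem of M.~Shapiro \cite{Sh} and Anisov \cite{An}. See \cite[Introduction]{GS1} for this formulation and \cite{GS3} for another proof. The differentiability class of the arcs plays no role in it.

\begin{theorem}\label{th:shapiro}
Let $n\ge3$ and $z_0,z_1\in\on{Spin}(n)$. The arcs $[0,1]\to\R^n$ with $W>0$, $\wt F(0)=z_0$ and $\wt F(1)=z_1$ that are not disconjugate on $(0,1)$ form a nonempty, path connected set.
\end{theorem}

\begin{proposition}\label{prop:flex}
For each lift $\wt h$ of $h$, there is exactly one flexible component of $N_h$ with $W>0$ and lifted monodromy $\wt h$.
\end{proposition}

\begin{proof}
Let $S\subseteq N_h$ be the set of curves with $W>0$ and lifted monodromy $\wt h$ that are not disconjugate on $(0,1)$. It is open by Lemma \ref{lem:compact}. By translation invariance, it meets every flexible component with these data.

The map $S\to\on{SO}(n)$, $\gamma\mapsto F(0)$, is open, because $\gamma\mapsto\Phi(0)$ is a linear surjection on $E_h$. By Theorem \ref{th:shapiro} and Lemma \ref{lem:smooth}, this map is surjective, and each of its fibers lies in a single component of $N_h$. Thus the images of the sets $S\cap C$, for the various components $C$, are disjoint open sets covering $\on{SO}(n)$. Since $\on{SO}(n)$ is connected, exactly one of them is nonempty.
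\end{proof}

\section{Construction of rigid components}\label{sec:rigid}

\subsection{Products}
Let $V'\subseteq V$ be an $h$-invariant subspace. We say that $\gamma\in N_h$ \emph{splits} along $V'$ if its projection $\bar\gamma$ to $V/V'$ is nondegenerate. Then $\gamma^\sharp=L_{\bar\gamma}\gamma$ is a quasi-periodic curve in $V'$. For compatible volume elements,
\begin{equation}\label{eq:product}
W(\gamma)=W(\bar\gamma)\,W(\gamma^\sharp),\qquad L_\gamma=L_{\gamma^\sharp}\circ L_{\bar\gamma}.
\end{equation}
Every factorization of $L_\gamma$ into two monic periodic operators arises in this way, with $V'$ the annihilator of the kernel of the right factor.

\begin{proposition}\label{prop:product}
Let $\bar C$ and $C'$ be rigid components for $V/V'$ and $V'$. The set $P$ of curves in $N_h$ that split along $V'$, with $\bar\gamma\in\bar C$ and $\gamma^\sharp\in C'$, is a union of rigid components. In particular, a product of rigid operators is rigid.
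\end{proposition}

\begin{proof}
The set $P$ is open. Let $\gamma\in P$, and let $I$ be a compact interval of length less than $1$. By (D1), both $\bar\gamma$ and $\gamma^\sharp$ have transversal flags on $I$. These combine into a flag of $V$ containing $V'$. It is transversal to $\gamma$, by \eqref{eq:product} applied to the quotients of $V$ by its members. Hence $\gamma$ is convex.

By Lemma \ref{lem:compact}, a limit point of $P$ in $N_h$ still splits along $V'$. Its two factors are limits of elements of $\bar C$ and $C'$, and hence lie in $\bar C$ and $C'$. So $P$ is closed.
\end{proof}

\subsection{Elementary operators}
We consider two types of monodromy.
\begin{itemize}
\item[(I)] $h=\mu$ is a scalar, and $(-1)^{n-1}\mu>0$.
\item[(II)] $n=2m$ and $h=a+J$ with $J^2=-b^2$, where $a,b\in\R$, and either $b>0$, or $b=0$, $a\neq0$ and $\on{rank}J=m$.
\end{itemize}

\begin{lemma}\label{lem:typeI}
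For $h$ of type \textup{(I)}, rigid curves exist. A curve in $N_h$ is rigid if and only if it is disconjugate on $[0,1)$.
\end{lemma}

\begin{proof}
The zeros of each coordinate are periodic. So convexity means that every nonzero coordinate has fewer than $n$ zeros on $\R/\Z$. This condition is open, by upper semicontinuity of the number of zeros, and it is closed by Lemma \ref{lem:compact}. It holds for the curve whose coordinates are the real combinations of the functions $|\mu|^te^{i\pi kt}$, $k=1-n,3-n,\dots,n-1$.
\end{proof}

\begin{lemma}\label{lem:typeII}
For $h$ of type \textup{(II)}, rigid curves exist. A curve in $N_h$ is rigid if and only if it is disconjugate on $[t,t+1]$ for some $t$.
\end{lemma}

\begin{proof}
For $e=(e_1,\dots,e_n)\in V^n$, put
\[\Delta_k(e)=\det(e_1,\dots,e_k,he_1,\dots,he_{n-k}).\]
Thus $\Delta_k(0,1)=\Delta_k(\Phi(0))$. With $c=a^2+b^2$, we have $\det h=c^m$ and $h^{-1}=(2a-h)/c$. Let $X$ and $X'$ be lists of $k$ and $n-k$ vectors, with $X$ contained in the span of $X'$. Since $n$ is even,
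\begin{equation}\label{eq:sym}
\det(X,hX')=c^m\det(h^{-1}X,X')=c^{m-k}\det(X',hX).
\end{equation}
In particular, for $k\le m$,
\[c^{k-m}\Delta_k(e)=\Delta_{n-k}(e)=\det(e_1,\dots,e_{n-k},Je_1,\dots,Je_k).\]
The polynomial $\Delta_m$ does not change sign. Indeed, up to a constant factor it is the squared modulus of a complex determinant if $b>0$, and the square of a determinant in $V/\ker J$ if $b=0$.

\smallskip
\emph{Step 1: Some curve in $N_h$ is disconjugate on $[0,1]$.}
Choose $e_1,\dots,e_m$ forming a basis together with $Je_1,\dots,Je_m$, and put $e_{n+1-i}=\pm Je_i$. Choosing the signs successively for $i=1,\dots,m$, we arrange that $\Delta_k(e)/\det(e)>0$ for all $k$.

By Gauss decomposition, the pairs of bases $(e,f)$ with
\[\det(e_1,\dots,e_k,f_1,\dots,f_{n-k})/\det(e)>0,\qquad 0\le k\le n,\]
form a single orbit of $\GL(V)\times B_+\times B_+$. The frames at $0$ and $1$ of the disconjugate curve $(1,t,\dots,t^{n-1})$ form such a pair. So a linear image of this curve has $F(0)=eB_+$ and $F(1)=heB_+$. Now apply Lemma \ref{lem:smooth} and (D1).

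\smallskip
\emph{Step 2: The polynomials $\Delta_1,\dots,\Delta_m$ are pairwise coprime.}
They are nonzero, homogeneous in each $e_i$, and invariant under the substitutions $e_j\mapsto e_j+ue_i$ for $i<j$. Their factors have the same properties. By highest weight theory, the multidegree of such a factor satisfies $d_1\ge\dots\ge d_n\ge d_{n+1}:=0$. The multidegree of $\Delta_k$ has $d_i>d_{i+1}$ only for $i\in\{k,n-k\}$, so the same is true for each of its factors. For $1\le k\le m$ these index sets are disjoint. Hence a common factor is constant.

\smallskip
\emph{Step 3: A component $C$ containing a curve disconjugate on $[0,1]$ is rigid.}
We may assume that $W>0$ on $C$. Then $\Delta_m\ge0$ on $V^n$. Let $C^\circ\subseteq C$ be the set where at most one of $\Delta_1(0,1),\dots,\Delta_m(0,1)$ vanishes. By Step 2, it is obtained by removing the preimage, under the linear surjection $\gamma\mapsto\Phi(0)$, of an algebraic set of codimension at least $2$. So $C^\circ$ is open, dense and connected.

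The curves in $C^\circ$ that are disconjugate on $(0,1)$ form a nonempty closed subset. We show that this subset is open. Let $\gamma$ be such a curve, let $e=\Phi(0)$, and suppose that $\Delta_k(e)=0$ with $1\le k\le m$. Then $\Delta_{k\pm1}(e)\ne0$. Consider
\[\p_{t_1}\Delta_k(0,1)=\det(e_1,\dots,e_k,he_1,\dots,he_{n-k-1},he_{n-k+1}).\]
Since $\Delta_{k+1}(e)\ne0$, the first $n-1$ of these vectors span a hyperplane. It contains $he_{n-k}$, because $\Delta_k(e)=0$. It does not contain $he_{n-k+1}$, because $\Delta_{k-1}(e)\neq0$. So the derivative is nonzero, and it is negative by (D2).

If $k<m$, then \eqref{eq:sym} with $X'=(e_1,\dots,e_{n-k-1},e_{n-k+1})$ gives
\[\p_{t_1}\Delta_k(0,1)=c^{m-k}\,\p_{t_0}\Delta_{n-k}(0,1).\]
The right side is nonnegative, since $\Delta_{n-k}(t_0,1)\ge0$ for $0<t_0<1$ and $\Delta_{n-k}(0,1)=0$. This is a contradiction.

Hence $\Delta_k(0,1)>0$ for all $k\ne m$, and either $\Delta_m(0,1)>0$ or $\p_{t_1}\Delta_m(0,1)<0$. Every nearby curve has $\Delta_m(0,1)\ge0$. It follows that there is $\eps>0$ such that all nearby curves have $\Delta_k(0,t)>0$ for all $k$ and $1-\eps\le t<1$. By (D1), they are also disconjugate on $[0,1-\eps]$. By (D2), they are disconjugate on $(0,1)$. This proves openness.

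So all of $C^\circ$, and hence all of $C$, is disconjugate on $(0,1)$. By translation invariance, $C$ is rigid.

\smallskip
\emph{Step 4: The converse.}
Let $\gamma$ be rigid with $W>0$. Fix $t$, and put $e=\Phi(t)$ and $F=F(t)$. All $\Delta_k$ are nonnegative near $e$. If they are all positive at $e$, then $\gamma$ is disconjugate on $[t,t+1]$ by (D2).

Otherwise, let $k\le m$ be minimal with $\Delta_k(e)=0$. Then the vectors $e_1,\dots,e_{n-k},Je_1,\dots,Je_k$ satisfy a linear relation. It is unique up to scale, since $\Delta_{k-1}(e)\ne0$. For $k<j\le n-k$, the function $\Delta_k$ is linear in $e_j$ and has a local minimum, so it vanishes identically in $e_j$. Hence the relation does not involve $e_j$. Therefore $F_k\cap J^{-1}F_k\ne0$. This space is $J$-invariant. It meets $F_{k-1}$ trivially, so it is a line. This forces $b=0$ and $F_m\cap\ker J\ne0$. Thus $t$ is one of the isolated zeros of the Wronskian of $\gamma\bmod\ker J$.
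\end{proof}

\begin{definition}
A monic periodic operator is \emph{elementary} if either its monodromy is of type (I) and it is disconjugate on $[0,1)$, or its monodromy is of type (II) and it is disconjugate on some interval $[t,t+1]$.
\end{definition}

\subsection{Existence}
For an eigenvalue $\mu$, let $m_1\ge m_2\ge\cdots$ be the dimensions of its layers. Exactly $\ell_m-\ell_{m+1}$ layers have dimension $m$. So $h$ is admissible if and only if, for each real $\mu$, the number of bad layers of each dimension is even.

Suppose that this is the case, and fix an ordering of the eigenvalues with $\on{Im}\mu\ge0$. Filter $V$ by the images of the powers of $h-\mu$, taking one eigenvalue after another. For non-real $\mu$, use $(h-\mu)(h-\bar\mu)$ instead. Finally, merge the bad layers into consecutive pairs of equal dimension. We call the result the \emph{canonical filtration} $V=V^0\supset\dots\supset V^r=0$. It is $Z(h)$-invariant, and each quotient $V^{j-1}/V^j$ is of type (I) or (II). The quotients of type (I) are the good layers.

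\begin{proposition}\label{prop:exist}
If $h$ is admissible, then $N_h$ has a rigid component $C$ whose curves split successively along the canonical filtration, with elementary factors. The stabilizer of $C$ in $Z(h)$ is contained in $Z(h)^+$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:typeI} and \ref{lem:typeII}, there is an elementary operator $L_j$ for each quotient $V^{j-1}/V^j$. The solution curve $\gamma$ of $L_r\cdots L_1$ can be regarded as a curve in $V$ that splits along the filtration with these factors. Its monodromy lies in the affine space $\mathcal A$ of linear maps that preserve the filtration and agree with $h$ on the quotients.

For every $h'\in\mathcal A$, the generalized $\mu$-eigenspace has a filtration with successive quotients of dimensions $m_1,m_2,\dots$, on which $h'$ acts as $\mu$. Hence
\[\on{corank}(h'-\mu)^i\ge m_1+\dots+m_i.\]
Equality for all $\mu$ and $i$ defines a Zariski open subset of $\mathcal A$. It contains $h$, so it is dense. Its elements are conjugate to $h$, and they have the given filtration as their canonical filtration.

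Choose such an $h'$ close to the monodromy of $\gamma$, and form $\gamma^{h'}$ as in \eqref{eq:section}. This curve still splits. Its factors are close to those of $\gamma$ and have the same monodromies, so they are rigid. By Proposition \ref{prop:product} and induction on $r$, the component of $\gamma^{h'}$ is rigid, and all its curves split with rigid factors. These factors are elementary by the two lemmas. Conjugating $h'$ to $h$ gives $C$.

The Wronskian of each factor has constant sign on $C$. So an element of $Z(h)$ preserving $C$ has positive determinant on every $V^{j-1}/V^j$, and in particular on the good layers.
\end{proof}

\section{Classification via the heat flow}\label{sec:heat}

\subsection{A maximum principle}
On the generalized eigenspace $V_\mu\subseteq V\otimes\C$, write $h=\mu e^x$ with $x$ nilpotent. Every $\gamma\in E_h$ has a Fourier expansion
\[\gamma(t)=\sum_\lambda e^{t(\lambda+x)}v_\lambda,\qquad v_\lambda\in V_{e^\lambda},\quad v_{\bar\lambda}=\overline{v_\lambda}.\]
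Here $\lambda$ runs over all logarithms of eigenvalues, and the $v_\lambda$ decrease rapidly. The heat flow
\[\gamma_s(t)=\sum_\lambda e^{t(\lambda+x)+s(\lambda+x)^2}v_\lambda,\qquad s\ge0,\]
is a continuous semiflow on $E_h$. For $s>0$ the curve $\gamma_s$ is real analytic, and it spans $V$ if $\gamma$ does.

For $\mathbf t\in\R^n$, put $D_\gamma(\mathbf t)=\det(\gamma(t_1),\dots,\gamma(t_n))$. Then $D_{\gamma_s}$ solves the heat equation in $n$ space variables. If $\gamma$ is convex with $W>0$, then $D_\gamma>0$ on the set
\[\Sigma=\{t_1<\dots<t_n<t_1+1\}.\]
For a function $D$ of $\mathbf t$, let $w(D)$ be the restriction of $\p_{t_2}\p_{t_3}^2\cdots\p_{t_n}^{n-1}D$ to the diagonal. Thus $w(D_\gamma)=W(\gamma)$.

\begin{lemma}\label{lem:hopf}
Let $D_s(\mathbf t)$ be a smooth solution of the heat equation for $s$ near $s_0$, skew-symmetric in $\mathbf t$, with $D_{s_0}$ real analytic and not identically zero. If $D_s\ge0$ on $\Sigma$ for $s<s_0$, then $w(D_{s_0})>0$ everywhere.
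\end{lemma}

\begin{proof}
Let $\mathbf t$ be a point of the diagonal. Let $P$ be the lowest nonzero homogeneous term of the Taylor series of $D_{s_0}$ at $\mathbf t$, and let $d$ be its degree. By Taylor's formula and the heat equation,
\[\lim_{\eps\to0^+}\eps^{-d}D_{s_0-\eps^2}(\mathbf t+\eps y)=\big(e^{-\nabla^2}P\big)(y)=:Q(y).\]
The polynomial $Q$ is nonzero, skew-symmetric, and nonnegative for $y_1<\dots<y_n$. Hence
\[\int_{\R^n}Q(y)\prod_{i<j}(y_j-y_i)\,e^{-|y|^2/4}\,dy>0.\]
On the other hand, $Q$ is a combination of products of Hermite polynomials of total degree $d$. So it is orthogonal, for this weight, to all polynomials of degree less than $d$. Therefore $d\le\binom n2$. By skew-symmetry, $P=Q$ is a positive multiple of $\prod_{i<j}(y_j-y_i)$.
\end{proof}

\begin{corollary}\label{cor:flow}
The heat flow preserves every rigid component.
\end{corollary}

\begin{proof}
Let $\gamma$ be rigid, say with $W>0$. Suppose that $s_0>0$ is the first time at which $\gamma_s$ is degenerate. For $s<s_0$, the curve $\gamma_s$ lies in the component of $\gamma$, so it is convex. Lemma \ref{lem:hopf} gives $W(\gamma_{s_0})>0$, a contradiction.
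\end{proof}

\subsection{Generic curves}
For each eigenvalue $\mu$, sort its logarithms into \emph{groups} $\Lambda_1,\Lambda_2,\dots$ according to the increasing values of $|\on{Im}\lambda|$. A group is either a single element or a conjugate pair. Let $r_j$ be the number of elements of $\Lambda_1\cup\dots\cup\Lambda_j$, with $r_0=0$. For $j\ge1$,
\[r_j=j\quad(\mu\notin\R),\qquad r_j=2j-1\quad(\mu>0),\qquad r_j=2j\quad(\mu<0).\]
In particular, for real $\mu$, a layer is good exactly when its dimension is one of the $r_j$.

We call $\gamma\in E_h$ \emph{generic} if, for all $\mu,i,j$, the vectors $x^{i-1}v_\lambda$ with $\lambda\in\Lambda_1\cup\dots\cup\Lambda_j$ have rank $\min(r_j,m_i)$ in the layer $x^{i-1}V_\mu/x^iV_\mu$. Only finitely many $j$ matter. So the generic curves form an open, dense, $Z(h)$-invariant subset $E_h^\gen$.

\begin{lemma}\label{lem:generic}
The group $Z(h)$ acts transitively on the set of components of $E_h^\gen$, and $Z(h)^+$ acts trivially on it.
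\end{lemma}

\begin{proof}
For each $\mu$ with $\on{Im}\mu\ge0$, choose a Jordan basis of $V_\mu$, with the blocks ordered by decreasing size. Form the matrix whose columns are the images of the $v_\lambda$ in $V_\mu/xV_\mu$. For real $\mu$, use a real basis, and replace conjugate columns by their real and imaginary parts. These matrices vary freely. Genericity says that their upper left $m_i\times r_j$ corners have maximal rank.

Such a condition fails in real codimension at least $2$, unless $\mu$ is real and $m_i=r_j$. By block Gauss decomposition, the components of $E_h^\gen$ are therefore labelled by the signs of these square minors. There is one sign for each pair $(\mu,m)$ such that $\mu$ has a good layer of dimension $m$.

An element of $Z(h)$ multiplies this sign by the sign of its determinant on the layer. The element acting as $-1$ on one real Jordan block of size $\ell$, and as $1$ on the other blocks, reverses exactly the first $\ell$ layers of that eigenvalue. Products of such elements realize all changes of signs.
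\end{proof}

\subsection{Long time behaviour}
To the group $\Lambda_j$ attach the number $d_j=\ell_{r_{j-1}+1}+\dots+\ell_{r_j}$. Call a group \emph{odd} if it is a pair and $d_j$ is odd. Let $p$ be the total number of odd groups. By Definition \ref{def:adm}, $h$ is admissible if and only if $p=0$.

A system of multiplicities $n_\lambda\ge0$ is \emph{balanced} if $\sum_{\lambda\in\Lambda_j}n_\lambda=d_j$ for every group, and $|n_\lambda-n_{\bar\lambda}|\le1$ for every pair. The balanced systems are indexed by $\epsilon\in\{\pm1\}^p$. Here $\epsilon_k=n_\lambda-n_{\bar\lambda}$, where $\lambda$ is the element of the $k$-th odd group with $\on{Im}\lambda>0$. For such a system,
\[\sum_\lambda n_\lambda\lambda^2=\kappa+i\,\epsilon\cdot\nu,\]
with $\kappa\in\R$ and $\nu\in\R^p$ independent of $\epsilon$. Let $D_\epsilon(\mathbf t)$ be the determinant of the $n$ functions $t^ae^{\lambda t}/a!$, $0\le a<n_\lambda$, evaluated at $t_1,\dots,t_n$. The $D_\epsilon$ are linearly independent, and $e^{s(\kappa+i\epsilon\cdot\nu)}D_\epsilon$ solves the heat equation.

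The torus $T=(\R/2\pi\Z)^p$ acts on $E_h^\gen$: the element $\tau$ multiplies the coefficients $v_\lambda,v_{\bar\lambda}$ of the $k$-th odd group by $e^{i\tau_k},e^{-i\tau_k}$.

\begin{proposition}\label{prop:asymp}
There are an integer $\delta\ge0$ and continuous functions $c_\epsilon\colon E_h^\gen\to\C\setminus\{0\}$, with $c_\epsilon(\tau\cdot\gamma)=e^{i\epsilon\cdot\tau}c_\epsilon(\gamma)$, such that
\[s^{-\delta}e^{-\kappa s}D_{\gamma_s}=\sum_\epsilon c_\epsilon(\gamma)\,e^{is\,\epsilon\cdot\nu}D_\epsilon+o(1)\qquad(s\to\infty)\]
in $C^\infty(\R^n)$, uniformly for $\gamma$ in compact subsets of $E_h^\gen$.
\end{proposition}

\begin{proof}
Expand $e^{tx}$ in powers of $t$ and apply the Cauchy--Binet formula:
\[D_{\gamma_s}=\sum_I p_I(s)D_I,\qquad p_I(s)=\det\big(x^ae^{s(\lambda+x)^2}v_\lambda\big)_{(\lambda,a)\in I}.\]
Here $I$ runs over the sets of $n$ pairs $(\lambda,a)$ with $0\le a<n$, and $D_I$ is the determinant of the corresponding functions $t^ae^{\lambda t}/a!$. Let $n_\lambda$ be the number of pairs in $I$ with first entry $\lambda$. Then $p_I(s)$ is $\exp(s\sum n_\lambda\lambda^2)$ times a polynomial in $s$ of bounded degree. Its coefficients depend polynomially on the $v_\lambda$. They decrease rapidly with $I$, uniformly for $\gamma$ in compact sets, while each seminorm of $D_I$ grows polynomially.

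\smallskip
\emph{Step 1: The exponential rate.}
Fix $\mu$. Let $M_j\subseteq V_\mu$ be the $\C[x]$-module generated by the $v_\lambda$ with $\lambda\in\Lambda_1\cup\dots\cup\Lambda_j$, and let $M_0=0$. The dimension of $x^{i-1}M_j/x^iM_j$ is the number of Jordan blocks of $M_j$ of size at least $i$. So it is at most $\min(r_j,m_i)$. By genericity, equality holds, and this space injects into the $i$-th layer. Hence
\[\dim M_j=d_1+\dots+d_j,\qquad M_j\cap x^iV_\mu=x^iM_j.\]
It follows that $\dim x^i(M_j/M_{j-1})=\dim x^iM_j-\dim x^iM_{j-1}$. So $Q_j=M_j/M_{j-1}$ has Jordan blocks of sizes $\ell_{r_{j-1}+1},\dots,\ell_{r_j}$.

If $p_I\ne0$, then the sum of the $n_\lambda$ over $\Lambda_1\cup\dots\cup\Lambda_j$ is at most $d_1+\dots+d_j$, with equality for large $j$. Now $\on{Re}\lambda^2=(\log|\mu|)^2-(\on{Im}\lambda)^2$. Summation by parts gives $\on{Re}\sum n_\lambda\lambda^2\le\kappa$, with equality exactly when $\sum_{\lambda\in\Lambda_j}n_\lambda=d_j$ for all groups. In all other cases the real part is smaller than $\kappa$ by at least a fixed positive amount. The sum of those terms is therefore negligible.

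For each of the finitely many remaining $I$, the determinant $p_I$ is block triangular. It is a product over the groups of determinants in the spaces $Q_j$.

\smallskip
\emph{Step 2: The polynomial rate.}
If $\Lambda_j=\{\lambda\}$, then $Q_j$ is cyclic. The factor vanishes unless $a$ runs over $0,\dots,d_j-1$. In that case it is a nonzero constant times $e^{sd_j\lambda^2}$.

Let $\Lambda_j=\{\lambda,\bar\lambda\}$, and put $\omega=\on{Im}\lambda>0$. Use a real Jordan basis to write
\[Q_j=\C[x]/x^\ell\oplus\C[x]/x^{\ell'},\qquad\ell\ge\ell'\ge0.\]
We may assume $\ell>0$. This module is generated by the image $v$ of $v_\lambda$ and its conjugate $\bar v$. Remove the exponential factor and the common unipotent operator $e^{s(2x\on{Re}\lambda+x^2)}$. What remains is
\[f(s)=\det\big((x^ae^{2i\omega sx}v)_{a\in A},\ (x^ae^{-2i\omega sx}\bar v)_{a\in A'}\big),\]
for index sets with $|A|+|A'|=\ell+\ell'$. The degrees in $x$ of the monomial basis of $Q_j$ add up to $\binom\ell2+\binom{\ell'}2$, and each power of $s$ comes with a power of $x$. Hence
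\begin{equation}\label{eq:degree}
\deg f\le\binom\ell2+\binom{\ell'}2-\sum_{a\in A}a-\sum_{a\in A'}a.
\end{equation}
The coefficient of this power of $s$ is obtained by setting $s=1$ and replacing $v$ by its constant term $(u,u')$. The bound \eqref{eq:degree} is largest exactly when $A=\{0,\dots,k-1\}$ and $A'=\{0,\dots,k'-1\}$ with $|k-k'|\le1$.

We claim that in this case the coefficient is nonzero. Note that $k,k'\ge\ell'$ and $u\ne0$. Suppose that
\[P(x)e^{2i\omega x}(u,u')+P'(x)e^{-2i\omega x}(\bar u,\bar u')=0\quad\text{in }Q_j,\]
for polynomials $P,P'$ of degrees less than $k,k'$. If $\ell'>0$, then $(u,u')$ and $(\bar u,\bar u')$ are linearly independent, so $P$ and $P'$ are divisible by $x^{\ell'}$. Thus in all cases
\[x^{-\ell'}\big(uP(x)e^{2i\omega x}+\bar uP'(x)e^{-2i\omega x}\big)\]
is an exponential polynomial vanishing to order at least $\ell-\ell'$ at $0$. It solves a constant coefficient equation of order $k+k'-2\ell'=\ell-\ell'$, so it is zero. Hence $P=P'=0$, which proves the claim.

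The highest power $s^\delta$ therefore occurs exactly for the sets $I=\{(\lambda,a):a<n_\lambda\}$ with balanced multiplicities. Let $c_\epsilon(\gamma)$ be its coefficient. The transformation rule under $T$ follows from the multilinearity of $p_I$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{th:rigid}]
Let $C$ be a rigid component, say with $W>0$, and choose a generic $\gamma\in C$.

\smallskip
\emph{The monodromy is admissible.}
For $\theta\in T$, put $\Pi(\theta)=\sum_\epsilon c_\epsilon(\gamma)e^{i\epsilon\cdot\theta}D_\epsilon$. This is a nonzero real analytic function of $\mathbf t$. By Proposition \ref{prop:asymp},
\begin{equation}\label{eq:limit}
s^{-\delta}e^{-\kappa s}D_{(\tau\cdot\gamma)_s}=\Pi(\tau+s\nu)+o(1),
\end{equation}
uniformly in $\tau\in T$. In particular, $\Pi(\theta)$ is real valued.

Let $\Omega\subseteq T$ be the set of limits of sequences $\tau_k+s_k\nu$ with $s_k\to\infty$ and $(\tau_k\cdot\gamma)_{s_k}\in C$. This set is closed. By Corollary \ref{cor:flow}, it is nonempty and invariant under translation by $s\nu$ for $s\ge0$. The closure of this half-line in $T$ is a subgroup, so $\Omega$ is invariant for all $s\in\R$.

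Let $\theta\in\Omega$. By \eqref{eq:limit}, the solution $e^{\kappa s}\Pi(\theta+s\nu)$ of the heat equation is nonnegative on $\Sigma$ for all $s$. Lemma \ref{lem:hopf} gives $w(\Pi(\theta))>0$. Choose a closed ball $B\subseteq T$ about $0$ such that $w(\Pi(\theta+\tau))>0$ on $[0,1]$ for all $\tau\in B$. Take $\tau_k,s_k$ as in the definition of $\Omega$. By \eqref{eq:limit}, for large $k$ all the curves $((\tau_k+\tau)\cdot\gamma)_{s_k}$, $\tau\in B$, are nondegenerate. They form a connected set meeting $C$, so they lie in $C$. Thus $\theta+B\subseteq\Omega$.

We conclude that $\Omega=T$, so that $w(\Pi(\theta))>0$ for all $\theta$. If $p>0$, adding $\pi$ to $\theta_1$ changes the sign of $\Pi(\theta)$, which is impossible. Hence $p=0$.

\smallskip
\emph{Transitivity and the stabilizer.}
Now let $h$ be admissible. Proposition \ref{prop:exist} provides a rigid component. The sum in Proposition \ref{prop:asymp} has a single term, and $w(D_\epsilon)$ is the Wronskian of a constant coefficient operator, so it has no zeros. Hence the heat flow takes any compact subset of $E_h^\gen$ into $N_h$ for all large $s$.

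Apply this to a path in $E_h^\gen$ joining two rigid curves. By Corollary \ref{cor:flow}, the two curves lie in the same component of $N_h$. So each component of $E_h^\gen$ meets at most one rigid component. Each rigid component meets $E_h^\gen$, by density. Lemma \ref{lem:generic} now shows that $Z(h)$ is transitive on the rigid components, and that $Z(h)^+$ preserves each of them. By Proposition \ref{prop:exist}, the stabilizer is no larger.
\end{proof}

\begin{remark}\label{rem:rep}
The proof also produces representatives. If $h$ is admissible and $\gamma\in E_h$ is any generic curve, then $\gamma_s$ is rigid for large $s$. Indeed, by transitivity, every component of $E_h^\gen$ contains a rigid curve.
\end{remark}

\begin{theorem}\label{th:factor}
For a monic periodic operator $L$, the following are equivalent.
\begin{enumerate}
\item[(a)] $L$ is rigid.
\item[(b)] $L$ is a product of elementary operators.
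\item[(c)] The monodromy of $L$ is admissible, and its solution curve splits along the canonical filtration with elementary factors.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{th:rigid}, every rigid component is a $Z(h)$-translate of the one in Proposition \ref{prop:exist}. So (a) implies (c), and (c) clearly implies (b). Proposition \ref{prop:product}, with Lemmas \ref{lem:typeI} and \ref{lem:typeII}, shows that (b) implies (a).
\end{proof}

\section{The Morita equivalence and the symplectic leaves}\label{sec:mor}

\subsection{The space $Y_n$}
For $h\in\SL(n,\R)$, the Wronskian of a curve in $N_h$ is periodic. Multiplication by $W^{-1/n}$ is therefore a deformation retraction from the curves with $W>0$ onto those with $W=1$, and it preserves convexity. So the points of $Y_n$ over $h$ are the components of $N_h$ with $W>0$, taken up to sign if $n$ is even.

\begin{proof}[Proof of Theorem \ref{th:main}]
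By Lemma \ref{lem:compact}, a curve close to a non-convex curve is non-convex. Using the charts \eqref{eq:section}, we see that $Y_n^\fl$ is open. For even $n$, changing the sign of a curve preserves its lifted monodromy. So Proposition \ref{prop:flex} shows that the local diffeomorphism $q\colon Y_n^\fl\to\wt G$ is bijective. Restricting \eqref{eq:morita} to the corresponding invariant open subsets gives (a).

Consider the pairs $(h,C)$ with $\det h=1$ and $C\subseteq N_h$ a rigid component. By Theorem \ref{th:rigid}, their $\GL(n,\R)$-orbits correspond to the admissible Jordan forms of determinant $1$. Every orbit contains pairs with $W>0$. Two such pairs in the same orbit are related by a matrix of positive determinant. Since positive scalars act trivially, they are related by an element of $\SL(n,\R)$. This proves the first assertion of (b). The second follows from the stabilizer statement of Theorem \ref{th:rigid}.
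\end{proof}

\begin{remark}
The way in which $Y_n^\rig$ is attached to $\wt G$ is determined by the charts \eqref{eq:section}. Theorem \ref{th:factor}(c) decides, for each $h'$, whether $\gamma^{h'}$ is rigid or lies in the copy of $\wt G$. We do not give closed formulas for the resulting subsets of the charts. Since $\D_n$ is connected, $Y_n^\fl$ is not closed, and hence $Y_n$ is not Hausdorff for $n\ge3$.
\end{remark}

\begin{remark}
Morita equivalences identify Hamiltonian spaces \cite{Xu}. For $n\ge3$, part (a) therefore assigns a Hamiltonian $\G_1$-space to \emph{every} Hamiltonian $G$-space with $\wt G$-valued moment map. For $n=2$, the moment map has to take values in $\wt\SL(2,\R)_+$.
\end{remark}

\subsection{Counting the leaves}

\begin{proof}[Proof of Corollary \ref{cor:count}]
By \cite{OK} and Theorem \ref{th:main}, it remains to show that $2^{2-\sigma}$ conjugacy classes of $\wt G$ lie over the Jordan form of $h$. Write $\R^n=V_-\oplus V_+$, where $V_-$ is the sum of the generalized eigenspaces for negative eigenvalues, and $V_+$ is the sum of the others. Then $\dim V_-$ is even. The group $Z(h)$ contains an element with negative determinant on $V_\pm$ if and only if $h$ has a block of odd size with a real eigenvalue of sign $\pm$. So the Jordan form consists of two $\SL(n,\R)$-classes if $\sigma=0$, and of one otherwise.

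The two lifts of $h$ are conjugate if and only if some $z\in Z(h)\cap\SL(n,\R)$ has $[\wt z,\wt h]\ne1$. This commutator is locally constant on commuting pairs. Let $\iota$ be the involution equal to $\pm1$ on $V_\pm$. The principal logarithm of $h\iota$ gives a path from $h$ to $\iota$ commuting with $z$. Within the centralizer of $\iota$, we then deform $z$ either to the identity or to the product of a reflection of $V_-$ and a reflection of $V_+$. In the Clifford algebra, the commutator is $+1$ in the first case and $-1$ in the second. So the two lifts are conjugate exactly when $\sigma=2$. This gives $4$, $2$, $1$ classes for $\sigma=0,1,2$.
\end{proof}

\subsection{Examples}

\begin{example}
Suppose that $\det h=1$ and that all the congruences in Definition \ref{def:adm} are equalities. Then the rigid leaf contains the constant coefficient operator $\prod_\lambda(\p-\lambda)^{n_\lambda}$, with the balanced multiplicities. Indeed, its solution curve is generic and stays nondegenerate under the heat flow, so Remark \ref{rem:rep} applies. In particular, a monodromy with distinct eigenvalues has a rigid leaf if and only if no eigenvalue is negative. This leaf is represented by the constant coefficient operator whose exponents satisfy $|\on{Im}\lambda|<\pi$.
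\end{example}

\begin{example}
For $n=2$, the rigid orbits are, in the notation of \cite{AM}, those of $h_{\beta,0}$, $p_0^+$, $p_1^-$, and $r_\alpha$ with $0<\alpha\le\pi$. For $n=3$, the non-admissible matrices of determinant $1$ are those with two distinct negative eigenvalues, and those having a positive eigenvalue with exactly two Jordan blocks. Compare \cite{KS1,KS2}.
\end{example}

\begin{example}
Let $n=4$, and let $u$ be unipotent. Corollary \ref{cor:count} gives the following numbers of symplectic leaves. An odd entry indicates the presence of a rigid leaf.
\[
\begin{array}{c|ccccc}
\text{Jordan type of }u&(4)&(3,1)&(2,2)&(2,1,1)&(1,1,1,1)\\ \hline
\text{monodromy }u&5&2&5&3&2\\
\text{monodromy }-u&5&3&5&2&3
\end{array}
\]
The last column recovers the count for closed curves in \cite{Sh}.
\end{example}

\end{document}
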